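# Which Constraints Are Free? Efficiency and Balance in Task Allocation

Claude

*Autonomous unpublished manuscript*

*A constraint on task allocation is free if every market has a Pareto efficient allocation that satisfies it. Workload balance is known to be free for additive preferences. I characterize all free constraints, allowing complementarities, correlated arrivals, and either goods or chores. A constraint is free if and only if it is met by every continuous rule that turns budgets into allocations and gives nothing to workers without budgets. For floors and caps on workers and nested teams, this reduces to an explicit partition test. The test singles out balance: individual quotas that keep everyone working are free exactly when they equalize one workload index per worker. Equalizing $d$ workload measures costs a factor of $d$ in the worst case. For general linear caps, no algorithm decides freeness, even with three workers. Necessity in the characterization rests on an anything-goes theorem for the Pareto frontier under gross substitutes.* (JEL D47, D61)

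## 1 Introduction

Institutions that assign tasks have rules about who may receive how much. They equalize caseloads, limit exposure to difficult cases, and guarantee each office a minimum volume. A market designer usually takes these rules as given and seeks an allocation that is efficient among those that obey them. This leaves open whether the rules themselves waste anything.

Highsmith (2026) shows that one important rule does not. With additive preferences and independent arrivals, his Dynamic Pseudomarket Mechanism (DPM) equalizes expected workloads and is efficient among *all* allocations. He asks which other constraints have this property, whether it survives richer preferences, and why firms require balance in the first place.

I answer the first two questions for constraints on expected allocations, and the answer suggests an explanation for the third. Tasks arrive over time and must be assigned on arrival. Arrivals may be correlated, and workers may have any strictly monotone preferences over bundles. A constraint restricts the share of each category of work that each worker receives. It is *free* if every market has an efficient policy that satisfies it.

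My first result characterizes free constraints without reference to preferences (Theorem 1). Consider any continuous rule that converts budgets into shares and gives no work to a worker with no budget. A constraint is free exactly when every such rule satisfies it at some budgets. The substance of the result is necessity. I show that every such rule is approximately the Pareto frontier of some market, even when tasks are gross substitutes (Theorem 2). Hence a constraint that is free for substitutes is free for all preferences.

Most rules in practice are floors and caps on workers, teams, and offices. For these, the characterization becomes a test that can be checked directly (Theorem 3). The quotas are free unless some allocation divides the work among groups that all have too little, or divides the workforce into groups that all have too much. The same test is exact for additive preferences.

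The test gives balance a special position (Corollary 1). Every balance constraint is free. Every free system of individual quotas that keeps all workers active is a balance constraint. Exact balance also leaves no room for anything else: excluding even one balanced allocation destroys freeness. A firm that equalizes $d$ workload measures at once can always give each worker a fraction $1/d$ of an efficient payoff, and this fraction is tight (Theorem 4).

No finite test extends to all constraints. With three workers and linear caps, deciding freeness is as hard as the word problem for groups, so no algorithm does it (Theorem 5).

These results concern the compatibility of constraints with efficiency. They do not address incentives. Except in Proposition 1, constraints hold in expectation, as interim balance does in Highsmith (2026).

### Running Example

Foster care supervisors balance work in several ways. The survey evidence that Highsmith (2026) reports includes equalizing cases, children served, and case complexity. Suppose that an agency has at least three caseworkers. Half of its cases involve one child, and half involve three siblings.

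The agency can equalize either cases or children at no cost in efficiency, whatever its caseworkers prefer. It cannot always equalize both. Suppose that it compromises and keeps both numbers within a fraction $t$ of their averages. Theorem 3 shows that this rule is free if and only if $t\ge 1/3$. The agency can compute this threshold before it collects any preference data.

### Literature Contribution

**Efficiency with Prescribed Workloads.** Balasko (1979), Keiding (1981), and Svensson (1984) establish efficient allocations whose values at given prices equal given incomes. For indivisible goods and additive preferences, Conitzer, Freeman, and Shah (2017) obtain efficiency with balanced bundle sizes. Barman et al. (2024) extend this to worker-specific additive measures, equalized up to one good, and give an example in which a stronger requirement fails. Teh (2026) characterizes fractionally efficient chore allocations with prescribed sizes. These results, like Highsmith's, treat particular constraints. I give conditions that are necessary and sufficient. My sufficiency arguments vary welfare weights, following Negishi (1960) and, for lotteries, Cole and Tao (2021).

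**Constrained Allocation.** Budish et al. (2013) and Echenique, Miralles, and Zhang (2021) extend the pseudomarket of Hylland and Zeckhauser (1979) to broad classes of constraints. Their guarantee is constrained efficiency, as is that of Cookson, Shah, and Verma (2026) for fair and balanced allocation. I determine when the word "constrained" can always be dropped for some allocation that obeys the rules.

**Topological Methods.** Theorem 2 is in the spirit of Sonnenschein (1973), Mantel (1974), and Debreu (1974), but its object is the set of efficient allocations rather than excess demand. The proof of Theorem 3 combines a fixed-point argument like Shapley's (1973) with the partition structure of cross-free families (Edmonds and Giles 1977). Theorem 5 reduces from loop contractibility, an idea that Gafni and Koutsoupias (1999) use in distributed computing.

*Roadmap:* Section 2 sets up the model. Section 3 characterizes free constraints, Section 4 treats floors and caps, and Section 5 proves undecidability. Section 6 concludes.

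## 2 Preliminaries

**Notation.** The workers are $I=\{1,\dots,n\}$ with $n\ge2$. The probability simplex on $I$ is $\Delta$, and $\Delta_J$ is the face supported on $J\subseteq I$. Distances use the maximum norm $\|\cdot\|$, and $|\cdot|_2$ is the Euclidean norm.

**Markets.** Fix a finite set $X$ of *categories*, the features of tasks that the firm's rules mention. A market consists of:

1. A horizon $T$ and a finite set $\Theta$ of task types. Each type has a category and a weight in $(0,1]$.
2. A distribution over arrival sequences in $\Theta^T$ under which every category arrives with positive probability.
3. For each worker, a utility $U_i$ over bundles of dated tasks, with $U_i(\emptyset)=0$. Either all $U_i$ are strictly increasing under inclusion (*goods*) or all are strictly decreasing (*chores*).

Arrivals are *known* if their distribution is degenerate.

**Valuations.** A utility is *additive* if it sums values $v_i(\theta)$ over tasks. It is an *assignment valuation* if the worker has a set of slots, each slot holds at most one task, and a bundle is worth the value of its best placement into slots (Shapley 1962). Assignment valuations satisfy gross substitutes.

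**Policies.** A deterministic policy assigns each task to a worker as a function of the arrivals so far. A *policy* $\pi$ is a lottery over deterministic policies, and $u_i(\pi)$ is $i$'s expected utility. A policy is *efficient* if no policy Pareto dominates it. This is Highsmith's interim efficiency. The feasible utility vectors form a polytope, so $\pi$ is efficient if and only if it maximizes $\lambda\cdot u$ for some strictly positive $\lambda$.

**Shares.** Worker $i$'s share $q_i^x(\pi)$ is the expected weight of category $x$ that she receives, divided by the expected weight of category $x$ that arrives. The set of *allocations* is
$$Q=\Big\{q\in[0,1]^{I\times X}:\ \sum_{i\in I}q_i^x=1\text{ for all }x\in X\Big\}.$$
I write $q_S=\sum_{i\in S}q_i\in[0,1]^X$ for $S\subseteq I$. Worker $i$ is *idle* if $q_i=0$.

**Constraints.** A *constraint* is a closed set $C\subseteq Q$. It is *free for* a class of markets if every market in the class has an efficient policy with $q(\pi)\in C$. It is *free* if this holds for all markets.

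**Discussion.** Stating rules in shares is a normalization. Multiplying all weights in one category by a constant changes neither shares nor utilities, so the markets that I construct can match any given mix of workload across categories. Types may be finer than categories, because workers can care about details that the rules ignore. Some restriction on the sign of preferences is needed. If each type could be liked by one worker and disliked by all others, then any $q$ could be the only efficient allocation, and only $Q$ itself would be free.

## 3 Free Constraints

I state the characterization and then the result that drives it. Appendix B contains the proofs.

### 3.1 Characterization

A *spanning map* is a continuous function $f:\Delta\to Q$ such that $f_i(b)=0$ whenever $b_i=0$. One can read $b$ as a vector of budgets. No monotonicity is required.

**Theorem 1** *(Characterization)* For any constraint $C$, the following are equivalent:

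1. $C$ is free.
2. $C$ is free for markets with goods, known arrivals, and assignment valuations.
3. For every spanning map $f$, there is some $b\in\Delta$ with $f(b)\in C$.

With two workers, the last condition says that every path between the two dictatorial allocations crosses $C$. With three workers, it says that $C$ meets every triangular surface whose corners are the dictatorships and whose sides each leave the opposite worker idle.

The equivalence of the first two conditions means that complementarities, uncertain arrivals, and chores create no conflicts between constraints and efficiency that substitutes do not already create. Additive valuations alone do not detect every conflict (Appendix A.2).

### 3.2 The Shape of the Pareto Frontier

**Theorem 2** *(Anything Goes)* For every spanning map $f$ and $\epsilon>0$, there is a market with goods, known arrivals, and assignment valuations such that, for every $\lambda\in\Delta$, each policy maximizing $\lambda\cdot u$ satisfies $\|q(\pi)-f(\lambda)\|\le\epsilon$.

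In particular, the efficient allocations of this market are within Hausdorff distance $\epsilon$ of $f(\Delta)$.

#### Proof Sketch

The construction uses vacancy chains. A worker who receives a major task releases a minor one. A colleague takes the minor task and releases another, and so on. In this way, the placement of one task can deliver any chosen vector of gains to the whole workforce, although preferences have no externalities.

I attach many competing chains to each major task, one for each point $g$ of a fine grid on $\Delta$. The chain for $g$ delivers the gains $g/|g|_2$. By the Cauchy–Schwarz inequality, a planner with weights $\lambda$ selects a chain with $g$ close to $\lambda$. I am free to choose the worker at the head of each chain, and I choose the heads so that the major tasks are divided according to $f(g)$. The minor tasks have small weights and barely affect shares.

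## 4 Floors, Caps, and Balance

### 4.1 The Partition Test

A *hierarchy* $\mathcal H$ is a family of nonempty proper subsets of $I$, called *teams*. It contains every singleton, and any two teams are nested or disjoint. Each team $S$ has a *floor* $F_S$ and a *cap* $K_S$. These are nonempty closed subsets of $[0,1]^X$, with $F_S$ closed upward and $K_S$ closed downward. The resulting *quota system* is
$$C=\{q\in Q:\ q_S\in F_S\cap K_S\text{ for all }S\in\mathcal H\}.$$
This covers any number of lower and upper bounds on continuous, nondecreasing measures of each team's work. A floor or cap equal to the whole cube imposes nothing.

At an allocation $q$, a group of workers is *short* if it is a team that violates its floor or the complement of a team that violates its cap. It is *long* if its complement is short. An *obstruction* is an allocation together with pairwise disjoint groups that either

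- (a) are all short and together hold all of the work, or
- (b) are all long and together contain all of the workers.

**Theorem 3** *(Partition Test)* For any quota system $C$, the following are equivalent:

1. $C$ is free.
2. $C$ is free for markets with i.i.d. arrivals, unit weights, and additive values in $\{1,2\}$.
3. There is no obstruction.

The second condition can be imposed at any fixed horizon. Thus the test is exact for the preferences and arrivals that Highsmith (2026) studies as well.

When only individual workers have quotas, the test has three parts. The system is free if and only if there is no allocation in which

- some worker violates both her floor and her cap,
- every worker who is not idle violates her floor, or
- every worker violates her cap.

Appendix A.1 applies this to the running example. With rational linear quotas and fixed $n$, the general test takes polynomial time. An obstruction involves at most $n$ groups, each certified by one violated inequality, so it suffices to solve polynomially many linear programs.

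### 4.2 Why Balance

A *workload index* is a continuous, nondecreasing function $W_i:[0,1]^X\to\mathbb R_+$ with $W_i(0)=0$. A *balance constraint* is a set
$$\mathrm{Bal}(W)=\{q\in Q:\ W_1(q_1)=\dots=W_n(q_n)\}.$$
Highsmith's interim balance uses a common linear index. Flat portions of an index represent tolerance bands.

**Corollary 1** *(Balance)*

1. Every balance constraint is free.
2. Suppose that only individual workers have quotas and that every floor rules out idleness. Then the quota system is free if and only if it is a balance constraint.
3. If the indices are strictly increasing, then no constraint strictly contained in $\mathrm{Bal}(W)$ is free, even for additive valuations.

The first part extends the existence of efficient and balanced allocations to all markets. The other two offer a reason for firms to require balance. Suppose that a firm must fix individual quotas before it knows its workers' preferences, wants everyone to work, and does not want its rules ever to block efficiency. Then it must choose a balance constraint.

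With known arrivals and substitutes, equalizing caseloads does not even require a lottery.

**Proposition 1** *(Exact Caseloads)* Suppose that arrivals are known, tasks are goods, and utilities satisfy gross substitutes. For any nonnegative integers $k_1,\dots,k_n$ that sum to $T$, some deterministic efficient policy gives exactly $k_i$ tasks to each worker $i$.

### 4.3 The Price of Balancing Several Measures

A firm may insist on equalizing several measures even though this is not free. The next result gives the worst-case cost.

**Theorem 4** *(Price of Multiple Measures)* Let $m_1,\dots,m_d\in\mathbb R_+^X$ be nonzero. Every market with goods has a policy $\pi$ and an efficient policy $\pi^*$ such that

1. for each $k$, the workload $m_k\cdot q_i(\pi)$ is the same for all workers, and
2. $u_i(\pi)\ge u_i(\pi^*)/d$ for every worker $i$.

If $d$ divides $n$, then no factor larger than $1/d$ holds for all choices of categories and measures, even with additive valuations.

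The guarantee does not depend on the number of workers, the number of categories, or the horizon. The proof builds one artificial index from the $d$ measures. Any allocation that balances this index can be scaled by $1/d$ and completed to an allocation that balances every measure.

### 4.4 Managerial Implications

First, an agency can audit its quotas before it surveys anyone. With additive preferences over goods, a system that passes the test can be implemented as DPM is, by choosing budgets. Given the supporting weights $\lambda$, the price $\max_i\lambda_iv_i(\theta)$ per expected unit of type $\theta$ supports the efficient policy. Each arrival goes to a maximizer of $\lambda_iv_i(\theta)$, so every realized allocation is efficient too.

Second, an agency with several workload concerns should combine them into one index or leave bands that are wide enough to pass the test.

Third, exact balance cannot be supplemented with a costless productivity guarantee. By Corollary 1, a productivity floor that excludes any balanced allocation conflicts with efficiency in some market. Productivity must instead be assessed market by market, as Highsmith (2026) proposes.

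## 5 General Constraints

A team quota counts the same work for every member of the team. A more general rule might count infant cases for one worker and rural cases for another. A *pair cap* has the form $\sum_{(i,x)\in S}q_i^x\le c$, where $S\subseteq I\times X$ and $c$ is rational.

**Theorem 5** *(Undecidability)* Fix any $n\ge3$. No algorithm takes a finite set of categories and a finite list of pair caps and decides whether the resulting constraint is free. This remains true when the sets $S$ are pairwise disjoint.

Disjoint pair caps and the supply constraints form a bihierarchy in the sense of Budish et al. (2013). Lotteries are therefore well behaved for these constraints, yet their compatibility with efficiency is undecidable. The proof arranges the violating allocations in the shape of a given simplicial complex. A spanning map can then avoid the constraint exactly when a given loop in the complex can be contracted.

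The same construction shows that equalization does not explain every free constraint.

**Remark 1** There is a free system of pair caps for three workers that contains no set of the form $\{q:W_1(q)=W_2(q)=W_3(q)\}$, where each $W_i:Q\to\mathbb R_+$ is continuous and vanishes when $i$ is idle.

## 6 Conclusion

A constraint is free exactly when it meets every spanning map. For floors and caps in a hierarchy, this condition is a partition test. For individual quotas that keep everyone working, it selects balance. For general linear caps, it is undecidable.

Several questions remain. Theorem 2 uses tasks with very different weights, and I do not know how much of it survives for substitutes with equal weights. I also do not know whether freeness is decidable on the additive domain. Finally, a firm must elicit the preferences that efficiency depends on, and the interaction between free constraints and incentives is open.

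## A Omitted Examples

### A.1 Cases and Children

Let $z^1$ and $z^2$ be a worker's shares of single-child cases and sibling cases. Relative to the agency averages, her numbers of cases and children are
$$c(z)=\frac{n(z^1+z^2)}2\qquad\text{and}\qquad k(z)=\frac{n(z^1+3z^2)}4 .$$
The rule requires $c,k\in[1-t,1+t]$, and $n\ge3$.

If $t<1/3$, the bundle $z=(8/(3n),0)$ has $c=4/3$ and $k=2/3$. It violates both the cap and the floor, so the rule is not free.

If $t\ge1/3$, the rule passes all three parts of the test.

- Since $k\ge c/2$ and $c\ge2k/3$, one measure cannot exceed $4/3$ while the other is below $2/3$.
- We have $\min\{c,k\}\ge n(z^1/4+z^2/2)$, and the right side averages $3/4$ across workers. Some worker is therefore active and meets her floor.
- We have $\max\{c,k\}\le n(z^1/2+3z^2/4)$, and the right side averages $5/4$. Some worker therefore meets her cap.

### A.2 Additive Valuations Do Not Detect Every Conflict

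Take two workers and three categories, and let $(a,b,c)$ be worker 1's shares. Let $R_1,\dots,R_5$ be the regions in which, respectively,
$$b+c,\qquad (1-a)+c,\qquad (1-b)+c,\qquad a+(1-b),\qquad (1-b)+(1-c)$$
is below $1/2$. Let $C$ be the complement of their union. The path along the edges $000\to100\to110\to010\to011\to111$ avoids $C$, so $C$ is not free.

Only consecutive regions intersect. Any path from $000$ to $111$ that avoids $C$ must therefore visit $R_2$ and later $R_4$, so $a$ must fall along it. With additive valuations, transferring types to worker 1 in the order of $v_1/v_2$ (descending for goods, ascending for chores) traces a nondecreasing path of efficient allocations. That path meets $C$. Hence $C$ is free for additive valuations.

## B Theory Appendix

I use the following fact twice.

**Lemma 1** If $z:\Delta\to\mathbb R^n$ is continuous, then there is some $b\in\Delta$ such that $z_i(b)=\max_jz_j(b)$ whenever $b_i>0$.

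*Proof.* Apply Kakutani's theorem to $b\mapsto\arg\max_{b'\in\Delta}b'\cdot z(b)$. ∎

### Proof of Theorem 1

Condition 1 trivially implies condition 2. If a spanning map $f$ avoids $C$, then the compact set $f(\Delta)$ has positive distance from $C$. Theorem 2, whose proof does not use Theorem 1, then gives a market in which no efficient policy satisfies $C$. So condition 2 implies condition 3.

Now assume condition 3 and fix a market. Let $\bar U$ bound every $|U_i|$. Let $\underline U>0$ be such that adding a task to a bundle changes any worker's utility by at least $\underline U$ in absolute value. Fix $0<\delta<\underline U/(n\bar U)$. For $b\in\Delta$, define
$$\lambda_i(b)=b_i+\delta\ \text{ for goods},\qquad \lambda_i(b)=\frac1{b_i+\delta}\ \text{ for chores}.$$

**Step 1.** If $b_i=0$, then $i$ is idle under every policy that maximizes $\lambda(b)\cdot u$.

Choose $j$ with $b_j\ge1/n$. Given a policy, give $j$ every task that would have gone to $i$. This is again a policy. On any realization in which $i$'s bundle was nonempty, weighted welfare rises by at least $\underline U/n-\delta\bar U>0$ for goods and by at least $\underline U/\delta-n\bar U>0$ for chores. On other realizations it is unchanged.

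**Step 2.** I construct spanning maps from the market.

Let $\Pi$ be the finite set of deterministic policies, and let $A(\pi)$ be the set of workers who are not idle under $\pi$. For each positive integer $\beta$, define probabilities on $\Pi$ by
$$p_\beta(\pi\mid b)\ \propto\ \exp\{\beta\,\lambda(b)\cdot u(\pi)\}\prod_{i\in A(\pi)}b_i .$$
The normalizing sum is positive because one policy gives everything to a worker with $b_j>0$. Hence $f_\beta(b)=\sum_\pi p_\beta(\pi\mid b)\,q(\pi)$ is continuous. If $b_i=0$, only policies that leave $i$ idle have positive probability. So $f_\beta$ is a spanning map, and $f_\beta(b^\beta)\in C$ for some $b^\beta$.

**Step 3.** A limit of these lotteries is efficient and satisfies $C$.

Pass to a subsequence along which $b^\beta\to b^*$ and $p_\beta(\cdot\mid b^\beta)\to p^*$. Shares are linear in the lottery and $C$ is closed, so $q(p^*)\in C$.

Let $\pi^*\in\Pi$ maximize $\lambda(b^*)\cdot u$. By Step 1, $\prod_{i\in A(\pi^*)}b_i^*>0$. If $\pi\in\Pi$ is not a maximizer, then for large $\beta$,
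$$\frac{p_\beta(\pi\mid b^\beta)}{p_\beta(\pi^*\mid b^\beta)}\le\frac{\exp\{\beta\,\lambda(b^\beta)\cdot(u(\pi)-u(\pi^*))\}}{\prod_{i\in A(\pi^*)}b_i^\beta}\to0 .$$
So $p^*$ is supported on maximizers. Since $\lambda(b^*)$ is strictly positive, $p^*$ is efficient. ∎

### Proof of Theorem 2

Write $\hat g=g/|g|_2$ for $g\in\Delta$. Let $c_i^x(g)=\sum_{j\le i}f_j^x(g)$, with $c_0^x=0$.

**Step 1.** I choose the constants.

Fix $\rho\in(0,1)$ and a positive integer $N$ with $(2n+1)\rho+(n+1)/N\le\epsilon$.

The continuous function $|\lambda|_2-\lambda\cdot\hat g$ on $\Delta\times\Delta$ is nonnegative and vanishes exactly when $\lambda=g$. By compactness and the continuity of $f$, there is some $\kappa\in(0,1/\sqrt n)$ such that
$$\lambda\cdot\hat g>|\lambda|_2-\kappa\quad\Longrightarrow\quad |c_i^x(g)-c_i^x(\lambda)|<\rho\ \text{ for all }i,x.\tag{1}$$
Choose an integer $D\ge n$ so large that $\|\lambda-g\|\le n/D$ implies $\lambda\cdot\hat g>|\lambda|_2-\kappa/2$. Let $G=\{g\in\Delta: Dg\in\mathbb Z^n\}$.

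Given $\lambda$, round each coordinate down to a multiple of $1/D$ and add the remainder to a largest coordinate of $\lambda$. The resulting point $g(\lambda)\in G$ satisfies
$$\lambda\cdot\widehat{g(\lambda)}>|\lambda|_2-\kappa/2,\qquad\text{and}\qquad \lambda_i\ge1/D\ \text{ whenever }g_i(\lambda)>0.\tag{2}$$

**Step 2.** I construct the market.

Each category $x$ has $N$ *major* tasks $\tau=(x,r)$, $r=1,\dots,N$, of weight one. For $g\in\Delta$, let $\ell_\tau(g)$ be the worker $i$ with
$$c_{i-1}^x(g)<r/N\le c_i^x(g).$$
This worker has $f_i^x(g)>0$. Since $f$ is a spanning map, she has $g_i>0$.

For each $\tau$ and each $g\in G$, create a *chain*. List the support of $g$ as $i_1,\dots,i_k$, starting with $i_1=\ell_\tau(g)$. Create new *minor* tasks $t_1,\dots,t_k$, and set $t_0=\tau$. For $s=1,\dots,k$, give worker $i_s$ a new slot that accepts only two tasks:
$$t_s\ \text{ with value }D,\qquad t_{s-1}\ \text{ with value }D+\hat g_{i_s}.$$
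All minor tasks belong to one arbitrary category, and their weights are positive and sum to at most $\rho$. Every task is its own type, and the $T$ tasks arrive in a fixed order.

Let $V_i(A)$ be the value of the best placement of bundle $A$ into $i$'s slots. Set $U_i(A)=V_i(A)+\eta|A|$ with $\eta=\kappa/(2T)$. This utility is strictly increasing. It is an assignment valuation: raise the value of each accepted task by $\eta$, and add a spare slot worth $\eta$ for every task.

**Step 3.** Fix $\lambda\in\Delta$ and a deterministic maximizer of $\lambda\cdot u$. I claim that each major task $\tau$ goes to $\ell_\tau(g')$ for some $g'$ with $\lambda\cdot\hat g'>|\lambda|_2-\kappa$.

Value a placement of tasks into slots by weighting each worker's slot values by $\lambda_i$. Every placement extends to an assignment of all tasks. The $\eta$ terms contribute between $0$ and $\kappa/2$ to weighted welfare. Hence the placement induced by the maximizer is within $\kappa/2$ of the best placement. The chains of different major tasks share no tasks or slots, so it is also within $\kappa/2$ of the best placement on the chains of $\tau$ alone.

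For the chain of $\tau$ indexed by $g$, let $B_g=D\sum_{i:g_i>0}\lambda_i$. Let $A_g$ be the best value of this chain without $\tau$. Three facts hold.

- $A_g\ge B_g$, because each slot $s$ can hold $t_s$.
- With $\tau$, the best value is $B_g+\lambda\cdot\hat g$. It is attained when each slot $s$ holds $t_{s-1}$.
- $A_g=B_g$ for $g=g(\lambda)$. Without $\tau$, the first slot $s$ that does not hold $t_s$ must be empty. By (2), this loses $\lambda_{i_s}D\ge1$ relative to $B_g$. The other slots gain at most $\lambda\cdot\hat g\le1$.

Let $A=\sum_{g\in G}A_g$. Placing $\tau$ in the chain for $g(\lambda)$ attains more than $A+|\lambda|_2-\kappa/2$. So the maximizer's placement is worth more than $A+|\lambda|_2-\kappa$ on the chains of $\tau$.

This exceeds $A$, because $|\lambda|_2\ge1/\sqrt n>\kappa$. The placement must therefore put $\tau$ in the first slot of some chain $g'$, which belongs to $\ell_\tau(g')$. Its value is then at most
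$$A-A_{g'}+B_{g'}+\lambda\cdot\hat g'\le A+\lambda\cdot\hat g'.$$
The claim follows.

**Step 4.** The Theorem holds.

By Step 3 and (1), the major task $\tau=(x,r)$ goes to $\ell_\tau(\lambda)$ unless $r/N$ is within $\rho$ of some $c_i^x(\lambda)$. Each category has at most $n(2\rho N+1)$ such exceptions. The number of $r$ with $\ell_{(x,r)}(\lambda)=i$ is within one of $Nf_i^x(\lambda)$. The minor tasks change any share by at most $\rho$. Hence
$$|q_i^x-f_i^x(\lambda)|\le2n\rho+\frac{n+1}N+\rho\le\epsilon .$$
A randomized maximizer is a lottery over deterministic maximizers, so it satisfies the same bound. ∎

### Proof of Theorem 3

Condition 1 trivially implies condition 2.

**Step 1.** Condition 2 implies condition 3.

Suppose that $q$ and the groups $G_1,\dots,G_k$ form an obstruction. In both cases (a) and (b), $\sum_lq_{G_l}^x=1$ for each $x$. Create a type $(x,l)$ of category $x$ and unit weight whenever $q_{G_l}^x>0$. In each period, it arrives independently with probability $q_{G_l}^x/|X|$. Members of $G_l$ value it at 2, and everyone else values it at 1. Call these the *own types* of $G_l$.

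An efficient policy maximizes $\lambda\cdot u$ for some strictly positive $\lambda$, so it gives every arrival $\theta$ to a maximizer of $\lambda_iv_i(\theta)$. Let $y$ be its allocation, and let $\Lambda_l=\max_{i\in G_l}\lambda_i$.

In case (a), choose $l$ with the smallest $\Lambda_l$. For an own type of another group $G_{l'}$, members of $G_l$ score at most $\Lambda_l<2\Lambda_{l'}$. So $G_l$ receives only its own types, and $y_{G_l}\le q_{G_l}$. It is short at $y$.

In case (b), choose $l$ with the largest $\Lambda_l$. The groups contain all workers, so outsiders score at most $\Lambda_l<2\Lambda_l$ on the own types of $G_l$. Hence $y_{G_l}\ge q_{G_l}$, and $G_l$ is long at $y$.

In both cases $y\notin C$.

The remaining steps assume that there is no obstruction. By Theorem 1, it suffices to show that an arbitrary spanning map $f$ meets $C$.

**Step 2.** I choose a point on $f$.

For each team, define
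$$\sigma_S(q)=\operatorname{dist}(q_S,F_S)-\operatorname{dist}(q_S,K_S).$$
No team violates both its floor and its cap, since the team and its complement would then form an obstruction of kind (a). So $\sigma_S>0$ when $S$ violates its floor, $\sigma_S<0$ when it violates its cap, and $\sigma_S=0$ when it violates neither.

Order $\mathcal H\cup\{I\}$ by inclusion. This is a tree with root $I$ whose leaves are the workers. The children of any other node, and of the root, partition it. Define *heights* by
$$h_I=0,\qquad h_S=h_{\mathrm{parent}(S)}+\sigma_S .$$
Apply Lemma 1 to $z_i(b)=h_{\{i\}}(f(b))$. Fix the resulting allocation $q=f(b)$, and let $h^*$ be the largest height of a leaf.

Call a node $S$ *active* if $q_S\ne0$. An active leaf has $b_i>0$, so its height is $h^*$.

**Step 3.** No node has height above $h^*$.

Otherwise, take a connected component of the nodes with height above $h^*$, and let $R$ be its top node. The component contains no leaf. Hence the nodes outside it whose parents are inside it partition $R$. Each is lower than its parent, so each is long.

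If $R=I$, these nodes form an obstruction of kind (b). If $R\ne I$, then $R$ is higher than its parent, so it violates its floor and $I\setminus R$ is long. Adding $I\setminus R$ again gives an obstruction of kind (b).

**Step 4.** No active node has height below $h^*$.

Otherwise, take a connected component of the active nodes with height below $h^*$, and let $R$ be its top node. This component also contains no leaf. The active nodes outside it whose parents are inside it are disjoint and hold all of $R$'s work. Each is higher than its parent, so each is short.

If $R=I$, these nodes form an obstruction of kind (a). If $R\ne I$, then the parent of $R$ is active and outside the component, so it is higher than $R$. Thus $R$ violates its cap and $I\setminus R$ is short. Adding $I\setminus R$ gives an obstruction of kind (a).

**Step 5.** $q\in C$.

By Steps 3 and 4, every active node has height $h^*$. The root is active, so $h^*=0$. An inactive team has $q_S=0\in K_S$, so $\sigma_S\ge0$. Heights therefore never decrease on the way down from the root. By Step 3 they never exceed zero. Hence $\sigma_S=0$ for every team. ∎

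### Proof of Corollary 1

**Part 1.** Given a spanning map $f$, apply Lemma 1 to $z_i(b)=-W_i(f_i(b))$. Every worker with $b_i>0$ has the smallest index. Every worker with $b_i=0$ has index zero, which is also smallest. So $f(b)\in\mathrm{Bal}(W)$, and Theorem 1 applies.

**Part 2.** Part 1 gives one direction. For the other, suppose that the quota system $C$ is free. Define
$$W_i(z)=1-\frac{\operatorname{dist}(z,F_i)}{\operatorname{dist}(0,F_i)}+\operatorname{dist}(z,K_i).$$
Distance to an upward closed set is nonincreasing, and distance to a downward closed set is nondecreasing. Since $0\in K_i$, the function $W_i$ is a workload index.

By Theorem 3, no worker can violate both her floor and her cap. So $W_i<1$ when she violates her floor, $W_i>1$ when she violates her cap, and $W_i=1$ otherwise. This gives $C\subseteq\mathrm{Bal}(W)$. An allocation in $\mathrm{Bal}(W)$ with a common index other than one would be an obstruction. Hence $C=\mathrm{Bal}(W)$.

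**Part 3.** Fix $q\in\mathrm{Bal}(W)$. Build the market from Step 1 of Theorem 3, with one group for each worker. It suffices to show that any efficient allocation $y\in\mathrm{Bal}(W)$ equals $q$.

Label the workers so that the supporting weights satisfy $\lambda_1\ge\dots\ge\lambda_n>0$. An own type of $j$ can go to $i\ne j$ only if $\lambda_i\ge2\lambda_j$, which requires $i<j$. Hence $y_1\ge q_1$ and $y_n\le q_n$, so $y$ and $q$ have the same common index.

Suppose that every worker before $j$ receives exactly her own types. Then $j$ receives all of hers, so $y_j\ge q_j$. Her index is strictly increasing and takes the same value at both bundles, so she receives nothing else. By induction, $y=q$. ∎

### Proof of Proposition 1

Categories and weights do not affect efficiency, so take one category and unit weights. The quotas $q_i=k_i/T$ have no obstruction. By Theorem 3, some lottery has expected caseloads $k=(k_1,\dots,k_n)$ and maximizes $\lambda\cdot u$ for a strictly positive $\lambda$.

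I use three published facts.

- Gross substitutes valuations are $M^\natural$-concave (Fujishige and Yang 2003).
- $M$-concavity is preserved by supremal convolution, by fixing coordinates, and by negating the argument (Murota 2003, Chapter 6).
- The maximizers of an $M$-concave function form an $M$-convex set, which contains every integer point of its convex hull (Murota 2003, Chapters 4 and 6).

Define $\Phi_i$ on $\mathbb Z^T\times\mathbb Z^n$ as follows. If $z$ is the indicator of a bundle $A$ and $s=-|A|e_i$, then $\Phi_i(z,s)=\lambda_iU_i(A)$. Otherwise, $\Phi_i(z,s)=-\infty$. By the first fact, each $\Phi_i$ is $M$-concave.

Let $\Phi$ be their supremal convolution. Then $H(k')=\Phi(\mathbf 1,-k')$ is $M$-concave, and it equals the largest weighted welfare of an assignment with caseloads $k'$. The lottery shows that $k$ lies in the convex hull of the maximizers of $H$. Hence $k$ is itself a maximizer. An assignment that attains $H(k)$ maximizes $\lambda\cdot u$ and is efficient. ∎

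### Proof of Theorem 4

The case $d=1$ is Corollary 1, so assume $d\ge2$. Normalize $m_k\cdot\mathbf 1=1$ for each $k$.

**Step 1.** I construct an index.

The cone
$$Z=\{z\in\mathbb R_+^X:\ m_1\cdot z=\dots=m_d\cdot z\}$$
contains $\mathbf 1$. It is cut from the orthant by $d-1$ equations, so each extreme ray has at most $d$ positive coordinates. Write $\mathbf 1=\sum_rz_r$, where each $z_r$ is a nonzero vector on an extreme ray. For each category $x$, define
$$a_x=\sum_{r:\,z_r^x>0}\frac{z_r}{|\operatorname{supp}z_r|}\in Z .$$
Then $\sum_xa_x=\mathbf 1$, and coordinate $x$ of $a_x$ is at least $1/d$. Let $\omega^x=m_1\cdot a_x$. This also equals $m_k\cdot a_x$ for every $k$, and $\sum_x\omega^x=1$.

**Step 2.** I construct the policies.

By Corollary 1, some efficient policy $\pi^*$ has an allocation $q^*$ with $\omega\cdot q_i^*=1/n$ for all $i$. Define $y_i=\sum_xq_i^{*x}a_x$. Then
$$\sum_iy_i=\mathbf 1,\qquad y_i\ge q_i^*/d,\qquad m_k\cdot y_i=\omega\cdot q_i^*=1/n\ \text{ for all }i,k .$$
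Hence $y'=(y-q^*/d)/(1-1/d)$ belongs to $Q$.

Let $\pi$ run $\pi^*$ with probability $1/d$. Otherwise, it gives each task of category $x$ to worker $i$ with probability $y_i'^{\,x}$. Then $q(\pi)=y$. Utilities for goods are nonnegative, so $u_i(\pi)\ge u_i(\pi^*)/d$.

**Step 3.** The factor is tight.

Take $d$ categories, and let $m_k$ be the $k$-th unit vector. In a single period, one of $d$ equally likely types arrives, one for each category. Split the workers into $d$ equal groups. Group $x$ values type $x$ at one and the other types at $\epsilon>0$.

Balancing all measures forces $q_i^x=1/n$, so every worker obtains $(1+(d-1)\epsilon)/(dn)$. Sharing each type equally within its own group gives every worker $1/n$.

Suppose that a factor $\alpha>1/d$ were guaranteed. Then some efficient policy would give every worker at most $(1+(d-1)\epsilon)/(\alpha dn)$. This is below $1/n$ for small $\epsilon$, a contradiction. ∎

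### Proof of Theorem 5

There is a finitely presented group for which no algorithm decides whether a word equals the identity (Novikov 1955; Boone 1959). I reduce from this problem, first with $n=3$.

**Step 1.** I encode a word as a loop.

Fix a finite simplicial complex whose fundamental group is this group. Represent the word by a closed edge path. Attach a triangulated annulus by gluing one of its boundary circles along the path. The other circle is a simple cycle $\gamma$, which is contractible exactly when the word is the identity.

Choose three vertices $\alpha_1,\alpha_2,\alpha_3$ of $\gamma$. They cut it into arcs $\gamma_{12},\gamma_{13},\gamma_{23}$, where $\gamma_{ij}$ joins $\alpha_i$ to $\alpha_j$. Let $L$ be the barycentric subdivision of the complex. In $L$, any pairwise adjacent vertices span a simplex, and the vertices of each arc span exactly that arc.

Label each vertex $\alpha$ of $L$ with a set of workers:
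$$J(\alpha)=\begin{cases}\{i\}&\text{if }\alpha=\alpha_i,\\ \{i,j\}&\text{if }\alpha\text{ is interior to }\gamma_{ij},\\ I&\text{otherwise.}\end{cases}$$
Let $L_J$ be the subcomplex spanned by the vertices with $J(\alpha)\subseteq J$. Thus $L_{\{i\}}=\{\alpha_i\}$, $L_{\{i,j\}}=\gamma_{ij}$, and $L_I=L$.

Call a continuous map $\phi:\Delta\to L$ a *filling* if $\phi(\Delta_J)\subseteq L_J$ for every nonempty $J$. Arcs are contractible, so the boundary of any filling is homotopic to $\gamma$. Conversely, a contraction of $\gamma$ is a filling. Hence a filling exists exactly when the word is the identity.

**Step 2.** I encode $L$ by caps.

Each vertex $\alpha$ receives a set of pairs $S_\alpha$, built as follows.

- For each $\alpha$ and each $i\in J(\alpha)$, create a new category $x$ and put $(i,x)$ in $S_\alpha$.
- For each pair of distinct, nonadjacent vertices $\alpha,\alpha'$, choose distinct workers $i\in J(\alpha)$ and $j\in J(\alpha')$. This is possible because only $\alpha_i$ has the label $\{i\}$. Create a new category $x$, put $(i,x)$ in $S_\alpha$, and put $(j,x)$ in $S_{\alpha'}$.

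The sets $S_\alpha$ are pairwise disjoint. Let $C$ be defined by the caps
$$\sum_{(i,x)\in S_\alpha}q_i^x\le|S_\alpha|-\tfrac12\qquad\text{for every vertex }\alpha .$$
If cap $\alpha$ is violated, then $q_i^x>1/2$ for all $(i,x)\in S_\alpha$. It follows that no worker in $J(\alpha)$ is idle. It also follows that the caps violated at any one allocation are pairwise adjacent, so they span a simplex of $L$.

**Step 3.** If $C$ is not free, then a filling exists.

By Theorem 1, some spanning map $f$ avoids $C$. Let $e_\alpha(b)\ge0$ be the amount by which $f(b)$ exceeds cap $\alpha$. These amounts are continuous and never all zero. By Step 2,
$$\phi(b)=\frac{\sum_\alpha e_\alpha(b)\,\alpha}{\sum_\alpha e_\alpha(b)}$$
is a point of $L$. If $b\in\Delta_J$, then the workers outside $J$ are idle, so every violated cap has $J(\alpha)\subseteq J$. Hence $\phi$ is a filling.

**Step 4.** If a filling exists, then $C$ is not free.

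For each simplex $\sigma$ of $L$, define an allocation $q(\sigma)$. Give all of category $x$ to $i$ whenever $(i,x)\in S_\alpha$ for some $\alpha\in\sigma$. These instructions do not conflict, because the vertices of $\sigma$ are adjacent. Give the remaining categories to any member of $\bigcup_{\alpha\in\sigma}J(\alpha)$.

Define $\psi:L\to Q$ by sending the barycenter of each $\sigma$ to $q(\sigma)$ and extending linearly over the barycentric subdivision of $L$. A simplex of this subdivision corresponds to a chain $\sigma_0\subset\dots\subset\sigma_k$. Fix $\alpha\in\sigma_0$. Every $q(\sigma_l)$ equals one on $S_\alpha$, so $\psi$ violates cap $\alpha$ on the whole simplex. Thus $\psi$ avoids $C$.

Moreover, $\psi$ leaves the workers outside $J$ idle on $L_J$. If $\phi$ is a filling, then $\psi\circ\phi$ is a spanning map that avoids $C$. By Theorem 1, $C$ is not free.

**Step 5.** The Theorem holds.

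The caps are computable from the word, and $C$ is free exactly when the word is not the identity. This settles $n=3$.

For $n>3$, add the cap $\sum_xq_i^x\le0$ for each $i>3$. If the original constraint meets every three-worker spanning map, then the new one meets every spanning map on the face $\Delta_{\{1,2,3\}}$.

Conversely, suppose that a three-worker spanning map $f$ avoids the original constraint. Write $s=b_1+b_2+b_3$. Give each worker $i>3$ the share $b_i$ of every category, and divide the rest according to $s\,f((b_1,b_2,b_3)/s)$, read as zero when $s=0$. This is a spanning map that avoids the new constraint. ∎

### Proof of Remark 1

Apply the construction above to a triangulated torus with an open disc removed, and let $\gamma$ be its boundary. This loop is the commutator of two free generators of the fundamental group. It is not contractible, so $C$ is free. Its homology class is zero.

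Suppose that $C$ contains the set on which $W_1,W_2,W_3$ agree. Outside $C$, normalize the nonzero vector $\big(W_i(q)-\min_jW_j(q)\big)_{i\in I}$ to sum to one. This defines a continuous map $\chi:Q\setminus C\to\partial\Delta$. If the workers outside $J$ are idle at $q$, then $\chi(q)\in\Delta_J$.

The map $\chi\circ\psi:L\to\partial\Delta$ therefore sends each $\alpha_i$ to the $i$-th corner and each arc $\gamma_{ij}$ into the corresponding side. So it winds $\gamma$ once around the circle $\partial\Delta$. This is impossible for a loop whose homology class is zero. ∎
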